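\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The Tunnelling Exponent for Large N}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decay exponent of a de Sitter vacuum with $N$ light fields in stochastic inflation, in the limit where $N$ is proportional to the entropy $S_b$ of the vacuum. No symmetry is assumed, and the result covers sums of unequal single-field potentials as well as coupled axion-like potentials. Matching upper and lower bounds show that the exponent depends only on $N$, $S_b$ and the entropy $S_*$ at the lowest pass. It is the smaller of two elementary integrals, one for crossing the pass and one for a runaway of all the fields. They exchange dominance once, between $N=2S_*/5$ and $N=S_*/2$, and the exponent vanishes precisely for $N\ge S_b/2$. This replaces the earlier estimate $(S_b-S_*)/N$.
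\end{abstract}

\maketitle

How eternal inflation populates a landscape depends on the rates at which its vacua decay. For one light field, the stochastic approach \cite{Star,GLM,Noorbala} gives the Hawking--Moss (HM) rate \cite{HM}, $\Gamma\sim e^{-B}$ with $B=S_b-S_*$. Here $S=3/(8V)$ is the de Sitter entropy in units $G=1$, and $b$ and $*$ label the vacuum and the top of the barrier. A landscape, however, has many fields. By reducing $N$ fields to a radial one with $N$ times the usual diffusion coefficient, Piao \cite{Piao} estimated $B=(S_b-S_*)/N$ and concluded that a vacuum is lost when $N\sim S_b$.

Later work made the radial reduction exact for $O(N)$-symmetric potentials \cite{Assad,Vennin}. The extra fields leave the radial diffusion coefficient unchanged and add an outward drift proportional to $N-1$. Takahashi and Tokeshi \cite{TT} recently expanded these models to all orders in the noise and used this drift to bound the number of fields, leaving models without the symmetry aside. For general potentials the Eyring--Kramers law \cite{BEGK} gives the HM exponent, but it holds $N$ fixed as the noise tends to zero and so does not reach $N\sim S_b$. The numerical studies \cite{Greene,MV} concern bubble nucleation, which is a different process.

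In this note we find $B$ for every value of $N/S_b$ without assuming a symmetry. The derivation borrows three ideas from elsewhere: nonlinearities of low complexity \cite{CD,Eldan}, the energy-increment argument \cite{FK}, and eigenvalue bounds by paths \cite{HKS}. Free energy barriers have also been used to bound relaxation rates in high-dimensional spin models \cite{BJ,GGY}. None of the theorems of these works is needed below.

Our starting point is the slow-roll Langevin equation in the number of e-folds $n$,
\begin{equation}
d\varphi_i=-\frac{\partial_iV}{3H^2}\,dn+\frac{H}{2\pi}\,d{\cal W}_i,
\qquad H^2=\frac{8\pi V}{3},
\label{langevin}
\end{equation}
with independent Wiener processes ${\cal W}_i$. Its It\^o generator is $D(\nabla^2+\nabla S\cdot\nabla)$, where $D=H^2/8\pi^2$. The probability of staying in a bounded connected region $\Omega$ falls at late times as $e^{-\Gamma n}$, where
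\begin{equation}
\Gamma=\inf_f\frac{\int_\Omega|\nabla f|^2e^{S}\,d^N\varphi}{\int_\Omega f^2D^{-1}e^{S}\,d^N\varphi}
\label{ray0}
\end{equation}
and $f$ has compact support in $\Omega$. This is the decay rate that we compute.

Put the vacuum at $\varphi=0$, with positive mass matrix $M^2$ and masses $m_i$. In the variables $y=M\varphi/\sqrt{V_b}$,
\begin{equation}
v(y)\equiv V/V_b=1+\tfrac12|y|^2+U(y),
\end{equation}
where $U$ is the anharmonic part. We let $N\to\infty$ at fixed
\begin{equation}
x=2N/S_b>0.
\end{equation}
The masses may be very unequal, provided that $\max_i|\ln(m_i/H_b)|=o(N)$. We make two assumptions, in which all constants are independent of $N$.

(A) There is a set ${\cal G}$ of $e^{o(N)}$ vectors of length at most one such that, on each ball of fixed radius,
\begin{equation}
|U(y)-U(y')|\le A\|y-y'\|,\quad \|y\|\equiv\max_{g\in{\cal G}}|g\cdot y|.
\label{A}
\end{equation}
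The constant $A$ may depend on the radius. We write $d$ for distance measured with $\|\cdot\|$.

The second assumption specifies what counts as decay. Let $T$ be a closed set containing all the other local minima and all points with $v<1$. Let $v_*$ be the infimum, over paths from $0$ to $T$, of the largest value of $v$ on the path. This is the height of the lowest pass. We hold $v_*>1$ fixed and put $S_*=S_b/v_*$. The well $W$ is the component of $\{v<v_*\}$ containing $0$. Fix also an energy cutoff $K>\max(v_*,4/x)$, whose value will drop out.

(B) There are $R,\rho>0$ such that $d(W,T)\ge2\rho$, and every point outside $T$ with $v\le K+1$ has $|y|\le R$.

The vacuum has decayed when the fields approach $T$ or reach the cutoff. Thus $\Omega$ is the component containing $0$ of
\begin{equation}
\{y:\ v(y)<K,\ \ d(y,T)>\rho\}.
\label{Omega}
\end{equation}

Assumption (A) holds for $v=1+\sum_au_a(g_a\cdot y)$ with $e^{o(N)}$ terms whenever $|g_a|\le1$, $|u_a'''|\le c$ and $\sum_a(g_a\cdot y)^2\le c|y|^2$. Indeed, $U$ is then a sum of Taylor remainders with derivatives at most $c(g_a\cdot y)^2/2$, so $A=c^2r^2/2$ works on the ball of radius $r$. This includes sums of cosines of mixed axions with a bounded charge matrix. It also includes the sums of single-field potentials considered in \cite{Piao}, for which the $g_a$ are the coordinate vectors. For these, suppose that on each side $u_i$ rises strictly to a top, falls strictly for a further distance $2\rho$, and is at least a fixed positive multiple of $y_i^2$ up to there. Then (B) holds with $T$ the exterior of this box, and $v_*-1$ is the lowest single-field barrier.

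Since $1\le v<K$ in $\Omega$, Eq.~(\ref{ray0}) becomes
\begin{equation}
\Gamma=e^{o(N)}\inf_f\frac{\int|\nabla f|^2e^{S_b/v}\,d^Ny}{\int f^2e^{S_b/v}\,d^Ny},
\label{ray}
\end{equation}
the factor in front lying between $m_{\min}^2/3\pi$ and $Km_{\max}^2/3\pi$. Using cosmic time or the Stratonovich rule only inserts powers of $V$ and leaves Eq.~(\ref{ray}) unchanged.

Below, $\eta>0$ is a small number which is sent to zero after $N\to\infty$. Constants in $O(\cdot)$ depend on neither $\eta$ nor $N$. We set $Q=Ke^{4/x}$ and take $A$ for the ball of radius $2R+\sqrt{2Q}$, which contains all the points at which we apply Eq.~(\ref{A}). Convexity of $|y|^2$ and Eq.~(\ref{A}) show that on the segment between two points $a$ and $a'$,
\begin{equation}
v\le\max\{v(a),v(a')\}+A\|a-a'\|.
\label{seg}
\end{equation}

We first split every configuration into a centre, which carries the nonlinearity, and a harmonic remainder. Let ${\cal D}\supset{\cal G}$ be any set of $e^{o(N)}$ vectors of length at most one. Then there is a set ${\cal C}({\cal D})$ of $e^{o(N)}$ centres, each of length at most $2R$, such that every $|y|\le R$ can be written as $y=\chi+\xi$ with $\chi\in{\cal C}({\cal D})$ and
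\begin{equation}
|g\cdot\xi|\le\eta\ \ (g\in{\cal D}),\qquad|\chi\cdot\xi|\le\eta|\chi|.
\label{split}
\end{equation}
To see this, start from $\chi=0$. As long as $g\cdot(y-\chi)>\eta$ for some $g$ among $\pm{\cal D}$ and, when $\chi\ne0$, $\pm\chi/|\chi|$, replace $\chi$ by $\chi+\eta g$. Each step lowers $|y-\chi|^2$ by more than $\eta^2$. The procedure therefore stops within $R^2/\eta^2$ steps, with $|\xi|\le R$. It has at most $(2|{\cal D}|+3)^{R^2/\eta^2}=e^{o(N)}$ possible outcomes, as required. From Eqs.~(\ref{A}) and (\ref{split}),
\begin{equation}
v(y)=w+q+O(\eta),\quad w=v(\chi),\quad q=\tfrac12|\xi|^2.
\label{add}
\end{equation}
If $y\in\Omega$, then $d(\chi,T)>\rho-\eta>0$, and so $w\ge1$.

The ball $|\xi|^2/2\le q$ has volume $c_Nq^{N/2}$, where $c_N$ depends only on $N$, and $N/2=xS_b/4$. This leads us to the function
\begin{equation}
F(w,q)=\frac1{w+q}+\frac x4\ln q,
\end{equation}
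which decreases with $w$. For $xw\ge1$ it increases with $q$. For $xw<1$ it increases up to $q_1$, decreases from $q_1$ to $q_2$, and then increases again, where
\begin{equation}
q_{1,2}(w)=\frac{(1\mp s)^2}{x},\qquad s=\sqrt{1-xw}.
\label{q12}
\end{equation}
Since $w+q_{1,2}=2w/(1\pm s)$, the stationary values $F_j(w)=F(w,q_j(w))$ obey
\begin{equation}
F_1'=-\frac{(1+s)^2}{4w^2},\qquad (F_1-F_2)'=-\frac{s}{w^2}.
\label{der}
\end{equation}
For $x<1$ define
\begin{equation}
b_{\rm run}=F_1(1)-F_2(1),\quad b_{\rm pass}=F_1(1)-F_1(v_*),
\end{equation}
with $b_{\rm pass}=\infty$ if $xv_*\ge1$, and let $b$ be the smaller of the two. For $x\ge1$ let $b=0$. We shall prove
\begin{equation}
\lim_{N\to\infty}S_b^{-1}\ln\Gamma=-b
\label{claim}
\end{equation}
by bounding $\Gamma$ from both sides.

For the upper bound we need a trial function. If $x\ge1$, take $f=\max(1-N|y|,0)$. The weight varies by a bounded factor on its support, so the quotient in Eq.~(\ref{ray}) is $O(N^4)$, which suffices. If $x<1$, put $v_c=1+q_2(1)<4/x$ and
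\begin{equation}
W'=\{a\in W:\ v(a)<v_*-5A\eta\}.
\end{equation}
Let $\psi(t)$ equal $1$ for $t\le0$, $1-t$ for $0\le t\le1$, and $0$ for $t\ge1$. We take
\begin{equation}
f(y)=\psi\!\left(\frac{d(y,W')}{\eta}-2\right)\psi\!\left(\frac{v(y)-v_c}{\eta}\right).
\end{equation}
By (B) its support lies in the set (\ref{Omega}), and we restrict it to $\Omega$. Its gradient is $O(1/\eta)$.

On the convex set $\{\|y\|\le\eta,\ |y|^2/2\le q_1(1)\}$ we have $v\le1+q_1(1)+A\eta$, so this set lies in $\Omega$ and $f=1$ there. A cap $\{\omega_1\ge\epsilon\}$ covers at most a fraction $e^{-N\epsilon^2/2}$ of the unit sphere \cite{Ball}. The condition $\|y\|\le\eta$ therefore removes at most a fraction $2|{\cal G}|e^{-N\eta^2/4q_1(1)}\to0$ of the ball, and
\begin{equation}
\int f^2e^{S_b/v}\ge\tfrac12c_N\,e^{S_b[F_1(1)-O(\eta)]}.
\label{den}
\end{equation}

For the numerator, split with ${\cal D}={\cal G}$. Suppose that all points of $Y\subset\Omega$ have $v(\chi)\ge w_0$ and have $v(y)$ in an interval $I\subset[1,K]$. Cut $I$ into slices $[u,u+\eta]$. By Eq.~(\ref{add}), each slice of $Y$ is covered by $e^{o(N)}$ balls $q\le u-w_0+O(\eta)$. Hence
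\begin{equation}
\int_Ye^{S_b/v}\le e^{o(N)}c_N\sup_{u\in I}
\left[e^{1/u}\big(u-w_0+O(\eta)\big)_+^{x/4}\right]^{S_b}.
\label{mass}
\end{equation}
As $\eta\to0$ the bracket tends uniformly to $e^{F(w_0,u-w_0)}$, read as zero for $u\le w_0$.

The gradient of $f$ is confined to two layers. In the first, $v_c\le v\le v_c+\eta$. There we take $w_0=1$, and the limiting bracket is $e^{F_2(1)}$.

In the second, $2\eta\le d(y,W')\le3\eta$ and $v\le v_c+\eta$. There we may take $w_0=v_*-5A\eta$. For suppose that $v(\chi)$ were smaller. Some $a\in W'$ has $\|a-\chi\|<5\eta$, so by Eq.~(\ref{seg}) the segment from $a$ to $\chi$ stays below $v_*$. Then $\chi\in W'$ and $d(y,W')\le\eta$, a contradiction. Now the supremum of $F(v_*,u-v_*)$ over $u\le v_c$ is reached either at an interior maximum or at $u=v_c$. The first requires $xv_*<1$ and gives $F_1(v_*)$. The second gives at most $F(1,v_c-1)=F_2(1)$. Dividing by Eq.~(\ref{den}) and letting $\eta\to0$, we obtain $\limsup S_b^{-1}\ln\Gamma\le-b$.

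For the lower bound we carry every point of $\Omega$ out of $\Omega$ along a route of controlled weight. Let ${\cal C}_1={\cal C}({\cal G})$, and let ${\cal D}$ consist of ${\cal G}$ and the unit vectors along the nonzero points of ${\cal C}_1$. Split $y\in\Omega$ with this larger set. Let $\hat q$ be the least positive multiple of $\sqrt\eta$ that is at least $q$, so that $\hat q\le K$. The pairs $(\chi,\hat q)$ divide $\Omega$ into $e^{o(N)}$ pieces. Fix one piece $Y$, and put $w=v(\chi)\le K+O(\eta)$ and $\bar w=\max(w,v_*)$.

There is a path from $\chi$ to $T$ on which $v<\bar w+\eta$. Indeed, consider the component of $\{v<w+\eta\}$ containing $\chi$. If it meets $T$, we are done. Otherwise it is bounded by (B), so it contains a local minimum, which can only be the origin. From the origin we continue over the pass. We stop the path when its distance $d$ from $T$ first equals $\eta$, so that by (B) it stays in the ball of radius $R$.

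This path may be long, so we shorten it. Choose points along it at spacing at most $\eta$, including its ends, and replace them by their centres in ${\cal C}_1$. These have $v\le\bar w+O(\eta)$ by Eq.~(\ref{add}), and consecutive ones are within $3\eta$ in $\|\cdot\|$. Erase loops so that no centre is repeated, and join $\chi$ to the first centre. The result is a polygon of length at most $4R|{\cal C}_1|=e^{o(N)}$ which ends at $d\le2\eta$ from $T$. By Eqs.~(\ref{seg}) and (\ref{split}), each of its points $\gamma$ satisfies
\begin{equation}
v(\gamma)\le\bar w+O(\eta),\qquad|\gamma\cdot\xi|\le2R\eta
\label{poly}
\end{equation}
for all $y=\chi+\xi$ in $Y$.

We now move the whole piece by the affine maps
\begin{equation}
\Phi_t(y)=\gamma_t+\lambda_t(y-\chi),\qquad\lambda_t=\sqrt{q_t/\hat q},
\end{equation}
for $0\le t\le1$. In the first stage $\gamma_t=\chi$, and $q_t$ goes monotonically from $\hat q$ to a value $q'\le Q$ chosen below. In the second stage $q_t=q'$, and $\gamma_t$ runs along the polygon. Put $w_t=w$ in the first stage and $w_t=\bar w$ in the second. Since $\lambda_t\eta=O(\eta^{3/4})$, Eqs.~(\ref{A}), (\ref{add}) and (\ref{poly}) give
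\begin{align}
v(\Phi_ty)&\le w_t+q_t+O(\sqrt\eta),\nonumber\\
v(y)&\ge w+\hat q-O(\sqrt\eta).
\label{along}
\end{align}
Moreover $d(\Phi_1y,T)\le2\eta+\lambda_1\eta<\rho$, so $\Phi_1y\notin\Omega$.

The motion can be run at speed $e^{o(N)}$. For smooth $f$ supported in $\Omega$, the Cauchy--Schwarz inequality then gives
\begin{equation}
f(y)^2\le e^{o(N)}\int_0^1|\nabla f(\Phi_ty)|^2\,dt.
\end{equation}
Multiply by $e^{S_b/v(y)}$, integrate over $Y$, and change variables to $\Phi_ty$. The Jacobian is $\lambda_t^{N}=(q_t/\hat q)^{xS_b/4}$, and only images inside $\Omega$ contribute. With Eq.~(\ref{along}) we find
\begin{equation}
\int_Yf^2e^{S_b/v}\le e^{S_b[\delta+O(\sqrt\eta)]+o(N)}\int_\Omega|\nabla f|^2e^{S_b/v},
\label{transport}
\end{equation}
where $\delta=\max_t[F(w,\hat q)-F(w_t,q_t)]$.

It remains to choose $q'$ so that $\delta\le b$. One choice is $q'=Q$. The second stage then costs nothing, because $F(\bar w,Q)\ge1+\frac x4\ln K\ge F(w,\hat q)$. If $xw\ge1$ or $\hat q\ge q_2(w)$, the first stage costs nothing either, and $\delta=0$. This settles $x\ge1$. In the remaining case, $xw<1$ and $\hat q<q_2(w)$, Eq.~(\ref{der}) gives
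\begin{equation}
\delta\le F_1(w)-F_2(w)\le b_{\rm run}.
\end{equation}

In that case, if also $xv_*<1$, we may instead choose $q'=q_1(\bar w)$. Both $\hat q$ and $q'<1/x$ lie below $q_2(w)$, so the minimum of $F(w,\cdot)$ between them is at an end point. Also $F(w,q')\ge F(\bar w,q')=F_1(\bar w)$ and $F(w,\hat q)\le F_1(w)$. Thus
\begin{equation}
\delta\le F_1(w)-F_1(\bar w)\le b_{\rm pass},
\end{equation}
since the middle expression vanishes for $w\ge v_*$ and $F_1$ is decreasing. We use the better choice for each piece and sum Eq.~(\ref{transport}) over the pieces. This gives $\liminf S_b^{-1}\ln\Gamma\ge-b$ and proves Eq.~(\ref{claim}).

Integrating Eq.~(\ref{der}) in the variable $S=S_b/w$, with $F_1=F_2$ at $w=1/x$, puts the result in its final form. \emph{Under (A) and (B), $\Gamma=e^{-B+o(N)}$, where $B=0$ for $N\ge S_b/2$, and otherwise $B=\min(B_{\rm pass},B_{\rm run})$ with}
\begin{align}
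B_{\rm pass}&=\int_{S_*}^{S_b}\bigg(\frac{1+\sqrt{1-2N/S}}{2}\bigg)^{2}dS,\label{pass}\\
B_{\rm run}&=\int_{2N}^{S_b}\sqrt{1-2N/S}\;dS.\label{run}
\end{align}
\emph{The first entry is omitted when $N\ge S_*/2$.} The masses, the mixings and the shape of the barrier have all dropped out.

The two exponents have a simple meaning. The condition $\partial_qF=0$ reads $V=wV_b+3NH^4/16\pi^2$, which is the Friedmann equation including the equilibrium energy of $N$ light fields. Its one-field form appears, for example, in \cite{MS}. In the first channel the centre climbs to the pass while the other fields follow the lower solution of this equation. They raise $H$, and with it the noise. In the second channel the centre stays put while all the fields fluctuate up to the upper solution, beyond which noise and energy drive each other upward.

For an $O(N)$-symmetric quadratic potential, $B_{\rm run}$ and its threshold can also be extracted from the radial formulas of \cite{Assad,TT}. What is new here is Eq.~(\ref{pass}), the validity of both exponents without symmetry, and the proof that no other route is faster.

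The channels exchange dominance exactly once. Let $h(s)=(1-s)^{-1}+\ln(1-s)$ and $s_{b,*}=\sqrt{1-2N/S_{b,*}}$. Substituting $S=2N/(1-s^2)$ in the integrals gives
\begin{align}
B_{\rm pass}&=N[h(s_b)-h(s_*)],\nonumber\\
B_{\rm run}&=N[h(s_b)-h(-s_b)].
\end{align}
The pass dominates when $\Delta=h(s_*)-h(-s_b)$ is positive, and
\begin{equation}
2N\frac{d\Delta}{dN}=\frac{1-s_b}{1+s_b}-\frac{1+s_*}{1-s_*}<0.
\end{equation}
Now $1<h(-s_b)<\frac12+\ln2<1.2$, while $h(0)=1$ and $h(1/\sqrt5)>1.2$. So $\Delta$ has a single zero $N_1$, and
\begin{equation}
\tfrac25S_*<N_1<\tfrac12S_*
\end{equation}
whatever the height of the barrier. The exponent has a kink at $N_1$.

We can now compare with \cite{Piao}. Large $N$ does enhance the decay, and metastability does end at $N\sim S_b$. But the estimate $(S_b-S_*)/N$ stays bounded in our limit, whereas $B$ grows in proportion to $N$ for every $x<1$. For small $N/S_*$, Eq.~(\ref{pass}) gives
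\begin{equation}
B=S_b-S_*-N\ln\frac{S_b}{S_*}+O\!\left(\frac{N^2}{S_*}\right),
\end{equation}
so each field multiplies the HM rate by $V_*/V_b$. Up to $N=2S_*/5$ the integrand of Eq.~(\ref{pass}) exceeds $1/2$, and more than half of the HM exponent survives. Beyond $N_1$ the pass plays no role. Near the end point Eq.~(\ref{run}) gives
\begin{equation}
B\simeq\tfrac23S_b\,(1-2N/S_b)^{3/2}.
\end{equation}
The critical energy density, estimated as $1/N$ in \cite{Piao}, is therefore $V_b=3/(16N)$.

Some assumption like (A) is needed for a universal answer. An $O(N)$-symmetric quartic coupling violates it, and the radial weight $r^{N-1}e^{S}$ then depends on the whole profile of $V$. One half of the result, however, holds without (A) or (B) and at every $N\ge2$. Let $\Omega$ be star-shaped about the vacuum and contained in $|\varphi|\le r_0$. Suppose that, away from the origin, $V>V_b$ and $\varphi\cdot\nabla V\le2(V-V_b)$ in $\Omega$, so that the well grows no faster than a quadratic one. Then
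\begin{equation}
\Gamma\ge\frac{H_b^2}{8\pi^2r_0^2}\,e^{-\tilde B},
\label{finite}
\end{equation}
where $\tilde B$ is $B_{\rm run}$ with $N-1$ in place of $N$, and is zero if $N-1\ge S_b/2$.

To prove this, fix a ray and put $q=v-1$ and $\mu(r)=r^{N-1}e^{S}$. By assumption $q/r^2$ does not increase along the ray. Take $r<r'$, with values $q$ and $q'$. If $q'\le q$, then $\mu(r)\le\mu(r')$. Otherwise $(r'/r)^2\ge q'/q$ gives
\begin{equation}
\ln\frac{\mu(r)}{\mu(r')}\le S_b[F(1,q)-F(1,q')]\le\tilde B,
\end{equation}
where now $x=2(N-1)/S_b$. Multiplying $f(r)^2\le r_0\int_r^{r_0}(\partial_rf)^2dr'$ by $\mu(r)$ and integrating gives $\int f^2\mu\,dr\le r_0^2e^{\tilde B}\int(\partial_rf)^2\mu\,dr$. Integrating over rays and using $D\ge H_b^2/8\pi^2$ in Eq.~(\ref{ray0}) yields Eq.~(\ref{finite}).

These are statements about Eq.~(\ref{langevin}), the framework also used in \cite{Piao,Assad,TT}. That equation omits bubble nucleation and subhorizon loops. The loops correct the Friedmann equation at relative order $N/S$, which is not small near the species bound \cite{Dvali}. Coefficients such as the $1/2$ in the threshold may therefore shift in a complete theory of gravity. We have also not determined the factor $e^{o(N)}$.

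To summarize, for landscapes obeying (A) and (B), the large $N$ tunnelling exponent of stochastic inflation is the smaller of Eqs.~(\ref{pass}) and (\ref{run}). As $N$ grows, the vacuum first decays over its lowest pass, then by a collective runaway, and at $N=S_b/2$ it ceases to be exponentially long-lived.

\end{document}
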